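# Azumaya $\mathcal E_n$-Algebras and Chromatic Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct invertible $\mathcal E_n$-algebras in $K(h)$-local modules over a Lubin–Tate spectrum for every $n\le h+1$, and show that this bound is sharp among twisted group algebras of $\pi$-finite groups. Equivariant forms of these algebras realize group cohomology classes of degree $n+h+1$. It follows that for every $n$ there are $K(h)$-local commutative rings whose $n$-th higher Brauer group is nonzero.

**Contents.** 1. Introduction. 2. Brauer Classes in Families. 3. Twisted Group Algebras via Factorization Homology. 4. Proof of the Theorems.

## 1 Introduction

The Cobordism Hypothesis [BD95, Lur09] turns the search for fully extended topological quantum field theories into a search for fully-dualizable objects. Invertible theories correspond to invertible objects. A concrete place to look is the higher Morita category $\mathrm{Mor}_n(\mathcal V)$ of $\mathcal E_n$-algebras in a symmetric monoidal $\infty$-category $\mathcal V$ [Hau17]. We call its invertible objects *Azumaya $\mathcal E_n$-algebras*. Their Morita classes form Haugseng's *higher Brauer group* $\mathrm{Br}_n(\mathcal V)$, which for $n=1$ recovers the derived Brauer group of Toën [Toe12].

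Criteria for full dualizability and invertibility were conjectured in [Lur09, BJSS21]. They were proved by Bustillo Vazquez [BV26] and by Scheimbauer, Steffens and Stewart [SSS26]. These criteria recognize an Azumaya $\mathcal E_n$-algebra, but they do not produce one. For $n=2$, non-degenerate finite braided tensor categories are examples in linear categories [BJSS21]. Commutative algebras other than the unit are never examples [SVD26]. For $n\ge3$ and $\mathcal V$ stable, we know of no published example other than the unit.

We show that such algebras exist for every $n$, and that their existence is tied to chromatic height. Let $E$ be a Lubin–Tate spectrum of height $h\ge1$ with algebraically closed residue field of characteristic $p$. Let $\mathcal V$ be the category of $K(h)$-local $E$-modules. A *twisted group $\mathcal E_n$-algebra* is the Thom spectrum of an $\mathcal E_n$-map $\Gamma\to\mathrm{Pic}(\mathcal V)$, where $\Gamma$ is an $n$-fold loop space.

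**Theorem A.** *Let $n\ge1$.*

1. *Every twisted group $\mathcal E_n$-algebra of a $\pi$-finite $\Gamma$ is fully-dualizable in $\mathrm{Mor}_n(\mathcal V)$.*
2. *If $n\le h+1$, the algebra attached to a non-degenerate quadratic datum (Definition 3.5) is Azumaya. In particular, $E[\mathbb Z/p\times K(\mathbb Z/p,h+1-n)]$ carries an Azumaya $\mathcal E_n$-structure.*
3. *If $n\ge h+2$, the only Azumaya twisted group $\mathcal E_n$-algebra of a $\pi$-finite $\Gamma$ is $E$.*

For $n=h+1$ the example is the group algebra of $\mathbb Z/p\times\mathbb Z/p$. It is the height $h$ analogue of the matrix algebra generated by two operators that commute up to a root of unity. Twisted forms of that matrix algebra are the classical cyclic algebras, and the same construction gives nonzero Brauer classes here.

**Theorem B.** *Let $1\le n\le h+1$ and let $G$ be a finite group. There is a homomorphism, natural in $G$,*
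$$\mathrm{Cr}\colon H^{n+h+1}(G;\mathbb Z/p^r)\longrightarrow \mathrm{Br}_n(\mathcal V^{BG}).$$
*It is nonzero on every class that is nonzero on some torus $\mathbb Z^{n+h+1}\to G$ whose image is a $p$-group. In particular, for $G=(\mathbb Z/p^r)^N$, the group $\mathrm{Br}_n$ of $K(h)$-local modules over the commutative ring $E^{BG}$ contains a free $\mathbb Z/p^r$-module of rank $\binom N{n+h+1}$.*

Haugseng suggested that for a connective ring, $\mathrm{Br}_n$ should be computed by étale cohomology in degrees $n$ and $n+1$ [Hau17, §1.2]. Theorem B shows that the $K(h)$-local picture differs in two ways. The cohomological degree is raised by the height. Also, the classes live over a ring whose $\pi_0$ is strictly henselian.

We do not prove the bound $n\le h+1$ for arbitrary $\mathcal E_n$-algebras. Nor do we decide whether the algebras of Theorem A are nonzero in $\mathrm{Br}_n(\mathcal V)$ itself. The nonzero classes of Theorem B come from families.

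Several ideas are borrowed.

- That non-degenerate quadratic forms give invertible finite gauge theories is familiar from [FHLT10].
- The use of ambidexterity for finite path integrals is due to Lurie; see [HL13, Har20].
- The chromatic Fourier transform is due to Hopkins and Lurie [HL13] and was developed in [BCSY24]. The $K(h)$-local Brauer group for $n=1$ is studied in [HL17].
- Writing a group cohomology class as a cup product, in order to realize it as an anomaly, follows [WWW18, Tac20]. Fusion categories realize Galois cohomology in a similar way [SS24, DS24].
- Anomalies are treated as equivariant Morita classes in [SVD26], which also proposes to detect them by transgression.

### 1.1 Overview

**Section 2.** We recall the invertibility criterion and the chromatic results that we use. We then define a trace homomorphism that lowers $n$ by one and replaces a parameter space by its free loop space.

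**Section 3.** We describe the factorization homology of a twisted group algebra by spaces of maps out of the faces of a disc. The key result is Proposition 3.6: the maps in the invertibility criterion are chromatic Fourier transforms.

**Section 4.** We assemble the proofs of the two Theorems.

**Notation 1.1.**

- We fix $r\ge1$ and write $\Lambda=\mathbb Z/p^r$ and $d=n+h+1$.
- Tensor products and colimits in $\mathcal V$ are $K(h)$-local. For a space $S$, we give $\mathcal V^S=\mathrm{Fun}(S,\mathcal V)$ the pointwise tensor product. The colimit and limit of the constant diagram $E$ are $E[S]$ and $E^S$.
- We write $P=\mathrm{Pic}(\mathcal V)$, an $\mathcal E_\infty$-group. We use Haugseng's model of $\mathrm{Mor}_n$ and set $\mathrm{Br}_0=\pi_0\mathrm{Pic}$.
- For a finite free $\Lambda$-module $M$, we take $K(M,m)$ to be the topological abelian group $M\otimes\widetilde{\mathbb Z}[S^m]$. Cup products are then strictly biadditive. We write $K_m=K(\Lambda,m)$.
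- We write $L^jS=\mathrm{Map}(T^j,S)$. Evaluation on the fundamental class gives $\int_{T^j}\colon H^m(S;\Lambda)\to H^{m-j}(L^jS;\Lambda)$.
- By convention $S^{-1}=\emptyset$.

## 2 Brauer Classes in Families

This section collects the inputs that do not involve twisted group algebras.

### 2.1 The Invertibility Criterion

**Construction 2.1 (Canonical Maps).** For $0\le i\le n$, let $D=D^i\times D^{n-i}\subset\mathbb R^n$. Its boundary has two faces and a corner:
$$\partial_+=S^{i-1}\times D^{n-i},\qquad \partial_-=D^i\times S^{n-i-1},\qquad C=\partial_+\cap\partial_-.$$
For an $\mathcal E_n$-algebra $A$, let $U_\pm$ be its factorization homology over an open collar on the interior of $\partial_\pm$. Thus $U_+=\int_{S^{i-1}\times\mathbb R^{n-i+1}}A$, and $U_-$ is the same algebra with $n-i$ in place of $i$. Stacking collars makes $U_\pm$ into associative algebras with commuting actions on $A=\int_{\mathrm{int}D}A$. We obtain a map
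$$\theta_i\colon U_+\longrightarrow \mathrm{End}_{U_-}(A).$$

**Theorem 2.2 (Criterion [BV26, Thms. A, B], [SSS26, Thm. A, Cor. A]).** *An $\mathcal E_n$-algebra $A$ is fully-dualizable if and only if it is a dualizable $U_-$-module for every $0\le i\le n$. It is Azumaya if and only if, in addition, $\theta_i$ is an equivalence for every $0\le i\le n$.*

**Warning 2.3 (The Index Zero).** The statement of [BV26, Thm. B] starts at $i=1$. The zero algebra shows that $i=0$ must be included, as it is in [BJSS21, SSS26]. We verify it as well.

**Lemma 2.4 (Invertibility is Pointwise).** *An $\mathcal E_n$-algebra $A$ in $\mathcal V^S$ is Azumaya if each $A_s$ is.*

*Proof.* Colimits and tensor products are pointwise, so $U_\pm$ are computed pointwise. Duals are unique up to contractible choice, so the pointwise duals of the $U_-$-module $A$ assemble to a dual over $S$. Then $\mathrm{End}_{U_-}(A)=A^\vee\otimes_{U_-}A$ is pointwise too. Now apply Theorem 2.2. ∎

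### 2.2 Traces

**Construction 2.5 (Trace of the Monodromy).** Let $A$ be an $\mathcal E_n$-algebra in $\mathcal V^S$. Pull it back along evaluation at the base point, $LS\to S$. The pullback, still written $A$, has a monodromy automorphism $\varphi$. Regard $A$ as an associative algebra in $\mathcal E_{n-1}$-algebras, and let $A_\varphi$ be the bimodule $A$ with one action twisted by $\varphi$. Define
$$\mathrm{Tr}(A)=A\otimes_{A\otimes A^{\mathrm{op}}}A_\varphi ,$$
an $\mathcal E_{n-1}$-algebra in $\mathcal V^{LS}$.

**Lemma 2.6 (Morita Invariance).** *This defines a homomorphism $\mathrm{Tr}\colon\mathrm{Br}_n(\mathcal V^S)\to\mathrm{Br}_{n-1}(\mathcal V^{LS})$.*

*Proof.* The $1$-morphisms of $\mathrm{Mor}_n$ are bimodules in $\mathcal E_{n-1}$-algebras, composed by relative tensor product. The endomorphisms of the unit form $\mathrm{Mor}_{n-1}$ [Hau17, Thm. 1.3]. As in any Morita category, $A^{\mathrm{op}}$ is dual to $A$, with evaluation and coevaluation given by $A$. So $\mathrm{Tr}(A)$ is the trace of the morphism $A_\varphi$ in the homotopy category of $\mathrm{Mor}_n(\mathcal V^{LS})$.

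If $A$ is invertible, this trace is a composite of invertible morphisms. Let $T$ be a Morita equivalence from $A$ to $A'$ over $S$. The monodromy of $T$ is an equivalence $T\circ A_\varphi\simeq A'_{\varphi'}\circ T$. The two morphisms are therefore conjugate and have the same trace. Finally, traces are multiplicative under tensor product. ∎

### 2.3 Chromatic Input

**Theorem 2.7 (Ravenel–Wilson [RW80], Hopkins–Lurie [HL13]).**

1. *For $Z$ $\pi$-finite, the functors $\mathrm{colim}_Z$ and $\lim_Z\colon\mathcal V^Z\to\mathcal V$ are equivalent. In particular $\lim_Z$ preserves colimits and commutes with tensoring by objects of $\mathcal V$.*
2. *There is a map of $\mathcal E_\infty$-groups $\omega\colon K_h\to GL_1(E)$ with the following property. For $M$ finite free over $\Lambda$ and $0\le j\le h$, the cup product followed by $\omega$ induces an equivalence of commutative algebras, the Fourier transform*
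$$E[K(M,j)]\xrightarrow{\ \sim\ }E^{K(M^\vee,h-j)}.$$
3. *Every $h$-connected $\pi$-finite space is $K(h)$-acyclic. For $0\le j\le h$, the $E$-module $E[K_j]$ is free of rank $|\Lambda|^{\binom hj}$. The $\pi_0E$-algebra $\pi_0E[K_h]$ is generated by the image of $\pi_0E[K_1^{\times h}]$ under the cup product.*
4. *For a finite $p$-group $G$, there is a symmetric monoidal equivalence $\mathcal V^{BG}\simeq\mathrm{Mod}_{E^{BG}}(\mathcal V)$.*

Delooping $\omega$ gives maps $K_{h+1}\to P$ and $K_d\to B^nP$, which we use without comment. For $\gamma\in H^{h+1}(S;\Lambda)$, we write $\mathcal L(\gamma)$ for the resulting invertible object of $\mathcal V^S$.

**Lemma 2.8 (Splitting of Invariants).** *Let $Z$ be $h$-connected and $\pi$-finite, and let $F\in\mathcal V^Z$. Then $\lim_ZF$ is a retract of the fibre $F_z$.*

*Proof.* Put $H=\Omega Z$. The loop map $H\to K(\pi_hH,h)$ has $h$-connected fibre, so $E[H]\simeq E[K(\pi_hH,h)]$. The prime-to-$p$ part of $\pi_hH$ does not contribute. Apply Theorem 2.7(2) to the cyclic summands of the $p$-part. It shows that $E[H]$ is a finite product of copies of $E$, and that the augmentation is one of the projections. So $E$ is a retract of $E[H]$ as a module. The claim follows from $\lim_ZF=\mathrm{Hom}_{E[H]}(E,F_z)$. ∎

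**Lemma 2.9 (Detection by Tori).** *Let $G$ be finite and $\alpha\in H^d(G;\Lambda)$. Suppose that $\phi\colon\mathbb Z^d\to G$ has a $p$-group as image and that $c=\langle\phi^*\alpha,[T^d]\rangle\ne0$. Then $\mathcal L(\int_{T^n}\alpha)$ is nontrivial in $\mathcal V^{L^nBG}$.*

*Proof.* Suppose it is trivial. Then so is its monodromy, which is the map
$$\omega\circ\textstyle\int_{T^{n+1}}\alpha\colon L^{n+1}BG\to GL_1(E).$$
For $q=p^k$ large, $\phi$ factors through $\mathbb Z^{n+1}\times(\mathbb Z/q)^h$. This gives a map $B(\mathbb Z/q)^h\to L^{n+1}BG$. The pullback $\gamma$ of $\int_{T^{n+1}}\alpha$ has value $\pm c$ on $T^h$. We have
$$\mathrm{colim}_k\,H^*((\mathbb Z/p^k)^h;\Lambda)=H^*(\mathbb Z^h;\Lambda).$$
After increasing $k$, we may therefore assume that $\gamma=\pm c\,x_1\cdots x_h$, where $x_j$ is reduction of the $j$-th coordinate to $\Lambda$.

For $e\in\Lambda$, let $\chi_e\colon\pi_0E[K_h]\to\pi_0E$ be the algebra map defined by $\omega^e$. We have shown that $\chi_{\pm c}$ and $\chi_0$ agree on the image of $\pi_0E[B(\mathbb Z/q)^h]$.

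The map $\pi_0E[B\mathbb Z/q]\to\pi_0E[K_1]$ is onto. Indeed, it is dual to the faithfully flat map of finite free algebras $x\mapsto[q/p^r](x)$. By Theorem 2.7(3), we get $\chi_{\pm c}=\chi_0$. But the Fourier transform identifies the $\chi_e$ with the distinct projections of $E^\Lambda$. Hence $c=0$, a contradiction. ∎

## 3 Twisted Group Algebras via Factorization Homology

The goal of this section is to compute the maps $\theta_i$ and the trace $\mathrm{Tr}$ for twisted group algebras.

### 3.1 Thom Spectra

Taking colimits defines a symmetric monoidal, colimit-preserving functor $\mathrm{Th}\colon\mathcal S_{/P}\to\mathcal V$ from spaces over $P$ [ABG18].

**Definition 3.1 (Twisted Group Algebra).** Let $X$ be a pointed $(n-1)$-connected space and $\tau\colon X\to B^nP$ a pointed map. Put $\Gamma=\Omega^nX$ and
$$A(X,\tau)=\mathrm{Th}(\Omega^n\tau\colon\Gamma\to P).$$
Every twisted group $\mathcal E_n$-algebra has this form. Products of such pairs, with the twists added, give tensor products of algebras.

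We describe modules over Thom spectra by twisted local systems; see [CCRY22, §7]. Since $P$ acts on $\mathcal V$, a map $\xi\colon B\to BP$ defines a local system of categories on $B$. Let $\mathcal V^\xi(B)$ be its category of sections. We use three standard facts.

- Pullback functors $\rho^*$ have left adjoints $\rho_!$, which satisfy base change.
- A trivialization $t$ of $\xi$ identifies $\mathcal V^\xi(B)$ with $\mathcal V^B$. Write $\mathbf 1_t$ for the object corresponding to the unit. Two trivializations differ by a map $B\to P$, and their units differ by the corresponding invertible local system.
- If $B$ is connected and $\xi$ is pointed, $\mathcal V^\xi(B)$ is the category of modules over $\mathrm{Th}(\Omega\xi)$. Given $\rho\colon W\to B$ and a trivialization $t$ of $\rho^*\xi$, the module $\rho_!\mathbf 1_t$ is the Thom spectrum of the fibre of $\rho$, with its monodromy action.

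Replacing $\xi$ by $-\xi$ is a matter of convention and affects nothing below.

### 3.2 Maps from the Faces of a Disc

**Construction 3.2 (Spaces of Fields).** Let $(X,\tau)$ be as in Definition 3.1. For a pair $(N,N')$, write $X(N,N')$ for the space of maps $N\to X$ sending $N'$ to the base point. In the notation of Construction 2.1, put
$$W=X(D,C),\qquad B_\pm=X(\partial_\pm,C),\qquad Y=X(D,\partial_-),\qquad Z=X(D,\partial_+).$$
Restriction is a fibration $\rho\colon W\to B_+\times B_-$ with fibre $X(D,\partial D)=\Gamma$. The spaces $B_\pm$ are connected, since the faces have dimension $n-1$. The subspaces $Y,Z\subset W$ are the fibres over the base points of $B_-$ and $B_+$. They come with restriction maps $g\colon Y\to B_+$ and $f\colon Z\to B_-$. Projection to the two factors of $D$ gives
$$Y\simeq\Omega^{n-i}X,\qquad Z\simeq\Omega^iX.$$

When the target is $B^nP$ instead of $X$, the restriction map is a fibration of infinite loop spaces with fibre $P$. It has a connecting map to $BP$, with a canonical null-homotopy on the total space. Composing with $\tau$ gives maps $\xi_\pm\colon B_\pm\to BP$ and a trivialization $t$ of $\rho^*(\xi_++\xi_-)$. One should think of $\xi_\pm$ and $t$ as the integrals of $\tau$ over $\partial_\pm$ and over $D$. In particular, $t(\phi)$ is additive in the map $\tau\circ\phi$.

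**Proposition 3.3 (The Bimodule).** *Let $A=A(X,\tau)$. Then $U_\pm\simeq\mathrm{Th}(\Omega\xi_\pm)$, and $A\simeq\rho_!\mathbf 1_t$ as a module over $U_+\otimes U_-$. For every $U_-$-module $N$ we have*
$$\mathrm{Hom}_{U_-}(A,N)\simeq\lim_Zf^*N ,$$
*where $f^*N$ is regarded as an ordinary local system by means of $t|_Z$.*

*Proof.* For $O\subset\mathbb R^n$ open, non-abelian Poincaré duality gives $\int_O\Gamma\simeq\mathrm{Map}_c(O,X)$, compatibly with embeddings and disjoint unions [Lur17, Thm. 5.5.6.6]. This space maps to $P$ by extension by zero followed by $\Omega^n\tau$. Since $\mathrm{Th}$ preserves tensor products and colimits, $\int_OA=\mathrm{Th}\,\mathrm{Map}_c(O,X)$; compare [Kla18].

For the two collars, these mapping spaces are $\Omega B_\pm$. Their action on $\Gamma$ by attaching collars is the monodromy action of $\rho$. The map $\tau$ sends $\rho$ to the fibration with target $B^nP$, so the maps to $P$ are those determined by $\xi_\pm$ and $t$. This proves the first statement.

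Restrict to the base point of $B_+$. By base change, the underlying $U_-$-module of $A$ is $f_!\mathbf 1_t$. The formula follows by adjunction. ∎

**Corollary 3.4 (Full Dualizability).** *If $X$ is $\pi$-finite, then $A(X,\tau)$ is fully-dualizable.*

*Proof.* The space $Z$ is $\pi$-finite. By Proposition 3.3 and Theorem 2.7(1), $\mathrm{Hom}_{U_-}(A,-)$ preserves colimits and commutes with tensoring by objects of $\mathcal V$. This says that $A$ is a dualizable $U_-$-module. Apply Theorem 2.2. ∎

### 3.3 Canonical Maps as Fourier Transforms

**Definition 3.5 (Quadratic Datum).** Let $n\le h+1$. A *quadratic datum* consists of finite free $\Lambda$-modules $M_m$ for $n\le m\le h+1$, together with bilinear forms $\beta_m\colon M_m\times M_{d-m}\to\Lambda$. This range of $m$ is stable under $m\mapsto d-m$. The forms define a biadditive map
$$\beta\colon X\times X\to K_d,\qquad X=\prod_mK(M_m,m),$$
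and we put $\tau(x)=\beta(x,x)$. The datum is *non-degenerate* if each form
$$(u,v)\longmapsto\beta_m(u,v)+(-1)^{m(d-m)}\beta_{d-m}(v,u)$$
is perfect. These forms represent the polarization
$$\tau(x+x')-\tau(x)-\tau(x')=\beta(x,x')+\beta(x',x).$$

The *hyperbolic datum* on a module $M$ is $X=K(M,h+1)\times K(M^\vee,n)$ with $\tau(x,y)=x\cup y$. It is non-degenerate.

For any quadratic datum, $\tau$ factors through the reduced diagonal $X\to X\wedge X$, so $\Omega\tau$ is null. Hence $A(X,\tau)\simeq E[\Gamma]$ as an $\mathcal E_{n-1}$-algebra.

**Proposition 3.6 (Identifying the Canonical Maps).** *Let $A=A(X,\tau)$ for a quadratic datum, and let $1\le i\le n$. Then $\theta_i$ is equivalent to $\mathrm{id}_A\otimes\mathfrak F$, where*
$$\mathfrak F\colon E[\Omega^{n-i+1}X]\longrightarrow E^{\Omega^iX}$$
*is induced, up to sign, by the looped polarization $\Omega^{n-i+1}X\wedge\Omega^iX\to\Omega^{n+1}K_d=K_h$.*

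*Proof.* All the spaces of Construction 3.2 are now topological abelian groups, and $\rho$ is a homomorphism.

*Step 1: the pairing.* Addition gives a map $\sigma\colon Y\times Z\to W$ with $\rho\sigma=g\times f$. So the twist on $Y\times Z$ has two trivializations, $t(y+z)$ and $t(y)+t(z)$. Their difference is the class of the map
$$\tau(y+z)-\tau(y)-\tau(z)\colon D\to K_d .$$
This map vanishes on $\partial D$, because $y$ vanishes on $\partial_-$ and $z$ vanishes on $\partial_+$. We obtain a pairing
$$\kappa\colon Y\wedge Z\to\Omega^nK_d=K_{h+1}.$$
Under $Y\simeq\Omega^{n-i}X$ and $Z\simeq\Omega^iX$, it is the looped polarization.

Use $t(y)+t(z)$ to regard $(g\times f)^*A$ as an ordinary local system. Pulling back the unit $\mathbf 1_t\to\rho^*\rho_!\mathbf 1_t$ along $\sigma$ gives a morphism
$$u\colon\mathcal L(\pm\kappa)\longrightarrow(g\times f)^*A\qquad\text{in }\mathcal V^{Y\times Z}.$$
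Over $\{0\}\times Z$, the source is trivial and $u$ is the unit $E\to f^*f_!\mathbf 1_t$.

*Step 2: a commutative square.* The space $Y$ is connected, since $i\ge1$. The map $g$ and the trivialization $t|_Y$ give an algebra map $E[\Omega Y]\to U_+$. Take the limit of $u$ over $Z$. By Proposition 3.3, the result is a map of $E[\Omega Y]$-modules
$$\bar u\colon E^Z\longrightarrow\lim_Zf^*A=\mathrm{End}_{U_-}(A),$$
which sends $1$ to the identity. The action on the target is restricted from $U_+$. The action on the source is the monodromy of $\mathcal L(\pm\kappa)$, and acting on $1\in E^Z$ gives the map $\mathfrak F$. Therefore the square
$$\begin{array}{ccc}E[\Omega Y]&\longrightarrow&U_+\\ {\scriptstyle\mathfrak F}\downarrow&&\downarrow{\scriptstyle\theta_i}\\ E^Z&\xrightarrow{\ \bar u\ }&\mathrm{End}_{U_-}(A)\end{array}$$
commutes: both composites are $E[\Omega Y]$-linear and send $1$ to the identity.

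*Step 3: multiplying by $A$.* The face $\partial_+$ is nonempty. Choose a small $(n-1)$-disc $D'$ in its interior. Extension by zero gives $j\colon\Gamma=\Omega X(D',\partial D')\to\Omega B_+$, and hence a map $A\to U_+$. Multiplying the horizontal arrows of the square by this map gives
$$m_1\colon A\otimes E[\Omega Y]\to U_+,\qquad m_2\colon A\otimes E^Z\to\mathrm{End}_{U_-}(A).$$
Since $\theta_i$ is $U_+$-linear, $\theta_im_1\simeq m_2(\mathrm{id}_A\otimes\mathfrak F)$. It remains to show that $m_1$ and $m_2$ are equivalences.

The cohomology of $(\partial_+,C)$ is free on two classes. One is pulled back from $(D^{n-i},\partial D^{n-i})$, and the other is extended by zero from $(D',\partial D')$. As $X$ is a product of Eilenberg–MacLane spaces, $\Gamma\times\Omega Y\to\Omega B_+$ is an equivalence. The map $m_1$ is its Thom spectrum, so it is an equivalence.

By Theorem 2.7(1), $m_2$ is the limit over $Z$ of a map of local systems $A\to f^*A$. At a point $z$, this is the Thom spectrum of the orbit map
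$$\Gamma\to\rho^{-1}(0,f(z)),\q\gamma\mapsto j(\gamma)\cdot z .$$
For $z=0$, the orbit map is extension by zero from a small $n$-disc to a larger one, hence an equivalence. Translation by $z$ reduces the general case to this one, because $\rho$ is a homomorphism. So $m_2$ is an equivalence. ∎

### 3.4 Traces of Twisted Group Algebras

Consider a fibration $\mathcal X\to S$ with $(n-1)$-connected fibres, a section $s$, and a map $\tau\colon\mathcal X\to K_d$ vanishing on $s$. Definition 3.1, applied fibrewise, gives an $\mathcal E_n$-algebra $A(\mathcal X,s,\tau)$ in $\mathcal V^S$.

**Proposition 3.7 (Iterated Trace).** *The object $\mathrm{Tr}^nA(\mathcal X,s,\tau)\in\mathcal V^{L^nS}$ is the fibrewise Thom spectrum of the fibration $L^n\mathcal X\to L^nS$ with respect to*
$$\pm\textstyle\int_{T^n}\tau\colon L^n\mathcal X\to K_{h+1}.$$

*Proof.* Let $N$ be a pointed connected space. Modules over $\Omega N$ in spaces are spaces over $N$, and relative tensor products correspond to fibre products over $N$. So for a pointed automorphism $\varphi$ of $N$,
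$$\Omega N\otimes_{\Omega N\times\Omega N^{\mathrm{op}}}(\Omega N)_\varphi\simeq N\times_{N\times N}N,$$
where the fibre product is taken along the diagonal and the graph of $\varphi$. This is the space of sections over $S^1$ of the mapping torus of $\varphi$. The equivalence is natural and respects products.

Apply this to the $(n-1)$-fold loop spaces of the fibres of $\mathcal X$, with their $\mathcal E_{n-1}$-structures. Apply it also to $K_{h+2}$, with $\varphi$ the identity. In the second case, the multiplication map from the cyclic bar construction to $K_{h+1}$ is the projection
$$LK_{h+2}\simeq K_{h+2}\times K_{h+1}\to K_{h+1},$$
which is $\pm\int_{S^1}$. Since $\mathrm{Th}$ preserves relative tensor products,
$$\mathrm{Tr}\,A(\mathcal X,s,\tau)\simeq A\big(L\mathcal X,Ls,\pm\textstyle\int_{S^1}\tau\big)$$
as $\mathcal E_{n-1}$-algebras. The fibres of $L\mathcal X\to LS$ are $(n-2)$-connected, so we can iterate. ∎

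## 4 Proof of the Theorems

### 4.1 Theorem A

*Proof of Theorem A.* Part (1) is Corollary 3.4.

For part (2), let $A=A(X,\tau)$ for a non-degenerate datum, and let $1\le i\le n$. The looped polarization pairs
$$K(M_m,\,m-n+i-1)\qquad\text{with}\qquad K(M_{d-m},\,d-m-i).$$
Both degrees are non-negative, because $m\ge n$ and $d-m\ge n\ge i$. Their sum is $d-n-1=h$. Up to sign, the pairing is the cup product for a perfect form. So $\mathfrak F$ is a tensor product of Fourier transforms, and it is an equivalence by Theorem 2.7(2). By Proposition 3.6, $\theta_i$ is an equivalence for $1\le i\le n$.

It remains to treat $\theta_0$. The equivalence $\theta_n$ identifies $\int_{S^{n-1}\times\mathbb R}A$ with $\mathrm{End}(A)=A\otimes A^\vee$, acting on $A$ in the standard way. The evaluation $A^\vee\otimes_{\mathrm{End}(A)}A\to E$ becomes an equivalence after tensoring with $A$. Since $E$ is a retract of $A\simeq E[\Gamma]$, it is an equivalence. Thus $A$ is a Morita equivalence between $\mathrm{End}(A)$ and $E$, and
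$$\theta_0\colon E\to\mathrm{End}_{\mathrm{End}(A)}(A)$$
is an equivalence. By Theorem 2.2, $A$ is Azumaya. The example in the statement is the hyperbolic datum on $M=\mathbb Z/p$.

For part (3), let $X$ be $\pi$-finite, let $n\ge h+2$, and suppose that $A=A(X,\tau)$ is Azumaya. For $i=1$, Theorem 2.2 and Proposition 3.3 give
$$A\otimes A\simeq\lim_{\Omega X}f^*A .$$
The space $\Omega X$ is $h$-connected. By Lemma 2.8, $A\otimes A$ is a retract of $A$.

For a dualizable $N\in\mathcal V$, let $\mathrm{rk}\,N$ be the dimension of its Morava $K$-theory $\pi_*(N/\mathfrak m)$ over the graded residue field. This number is finite, additive and multiplicative, and it vanishes only for $N=0$. We get $(\mathrm{rk}\,A)^2\le\mathrm{rk}\,A$. Also $A\ne0$, because $\theta_0$ is an equivalence. So $\mathrm{rk}\,A=1$. The cofibre of the split monomorphism $A\to A\otimes A$ then has rank $0$. It is the tensor product of $A$ with the cofibre of the unit $E\to A$, so the unit is an equivalence. ∎

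**Warning 4.1 (Localization is Essential).** The algebras of part (2) are finite free $E$-modules. For $n\ge2$ and $X$ not contractible, they are nevertheless not Azumaya in the category of all $E$-modules. Indeed, $\pi_0A\otimes\mathbb Q$ is a finite commutative Hopf algebra of rank greater than one, so it has a nontrivial idempotent. This splits the $\mathcal E_n$-algebra $A\otimes\mathbb Q$, and $\theta_0$ then fails to be an equivalence after rationalization.

### 4.2 Theorem B

We begin with the analogue of a cyclic algebra.

**Construction 4.2 (Symbols).** Let $n\le h+1$, and let $M$ be a local system of finite free $\Lambda$-modules on a space $S$. Let $\mathcal X_M\to S$ be the bundle of hyperbolic data, with fibres $K(M,h+1)\times K(M^\vee,n)$ and $\tau(x,y)=x\cup y$. Classes
$$a\in H^{h+1}(S;M),\qquad b\in H^n(S;M^\vee)$$
determine a section $s$ up to homotopy. Define
$$A_M(a,b)=A\big(\mathcal X_M,\,s,\,\tau-\tau(s)\big).$$
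In each fibre, a path from $0$ to $s$ identifies this with the algebra of the hyperbolic datum. By Theorem A and Lemma 2.4, $A_M(a,b)$ is Azumaya in $\mathcal V^S$. We put
$$\langle a,b\rangle=[A_M(a,b)]-[A_M(0,0)]\in\mathrm{Br}_n(\mathcal V^S).$$

**Lemma 4.3 (Properties of Symbols).**

1. *The symbol $\langle a,b\rangle$ is additive in $b$.*
2. *For $\psi\colon M\to M'$, we have $\langle\psi a,b'\rangle=\langle a,\psi^\vee b'\rangle$.*
3. *We have $\mathrm{Tr}^n\langle a,b\rangle=\pm\big[\mathcal L\big(\int_{T^n}a\cup b\big)\big]$ in $\mathrm{Br}_0(\mathcal V^{L^nS})$.*

*Proof.* The automorphism
$$(x,y,x',y')\longmapsto(x,\ y+\psi^\vee y',\ x'-\psi x,\ y')$$
of $\mathcal X_M\times_S\mathcal X_{M'}$ preserves $x\cup y+x'\cup y'$. It therefore induces an equivalence of $\mathcal E_n$-algebras
$$A_M(a,b)\otimes A_{M'}(a',b')\simeq A_M(a,b+\psi^\vee b')\otimes A_{M'}(a'-\psi a,b').$$
Take $\psi=\mathrm{id}$ and $a=a'=0$, and cancel the invertible factor $A_M(0,b')$. This shows that $\langle0,b\rangle$ does not depend on $b$, so it is zero. Taking $a'=\psi a$ now gives
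$$\langle a,b\rangle+\langle\psi a,b'\rangle=\langle a,b+\psi^\vee b'\rangle .$$
The case $\psi=\mathrm{id}$ is (1). It implies $\langle a,0\rangle=0$, and then the case $b=0$ is (2).

For (3), apply Proposition 3.7 to $A_M(a,b)$ and $A_M(0,0)$. Both iterated traces are fibrewise Thom spectra of the same fibration $L^n\mathcal X_M\to L^nS$. Their twists differ by $\pm\int_{T^n}\tau(s)=\pm\int_{T^n}a\cup b$, which is pulled back from $L^nS$. So the two Thom spectra differ by the corresponding invertible local system. ∎

*Proof of Theorem B.* Choose a resolution of the trivial module $\Lambda$ by finite free $\Lambda[G]$-modules, and let $M$ be its $(h+1)$-st syzygy. The resolution splits over the local ring $\Lambda$, so $M$ is finite free over $\Lambda$. The truncated resolution defines a class $a\in H^{h+1}(G;M)$. Since $n\ge1$, dimension shifting shows that
$$a\cup-\colon H^n(G;M^\vee)=\mathrm{Ext}^n_{\Lambda[G]}(M,\Lambda)\longrightarrow H^d(G;\Lambda)$$
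is an isomorphism. Define
$$\mathrm{Cr}(a\cup b)=\langle a,b\rangle .$$
This is a homomorphism by Lemma 4.3(1).

Let $(M',a')$ be any other pair consisting of a $\Lambda$-free finite $G$-module and a class in $H^{h+1}(G;M')$. A cocycle representing $a'$ is a map $\psi\colon M\to M'$ with $\psi a=a'$. By Lemma 4.3(2), $\mathrm{Cr}(a'\cup b')=\langle a',b'\rangle$ for every $b'$. So $\mathrm{Cr}$ does not depend on the resolution. Since symbols commute with pullback, it is natural in $G$.

By Lemma 4.3(3),
$$\mathrm{Tr}^n\mathrm{Cr}(\alpha)=\pm\big[\mathcal L\big(\textstyle\int_{T^n}\alpha\big)\big].$$
By Lemma 2.9, this is nonzero whenever $\alpha$ is nonzero on a torus whose image is a $p$-group.

Finally, let $G=\Lambda^N$, with coordinate classes $x_1,\dots,x_N\in H^1(G;\Lambda)$. Every nonzero $\Lambda$-linear combination of the products $x_{j_1}\cdots x_{j_d}$, with $j_1<\dots<j_d$, is nonzero on a coordinate torus. These products therefore span a free module of rank $\binom Nd$ on which $\mathrm{Cr}$ is injective. Theorem 2.7(4) identifies $\mathcal V^{BG}$ with $K(h)$-local $E^{BG}$-modules. ∎

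**Remark 4.4 (Galois Cohomology).** Let $R\to R'$ be a faithful $G$-Galois extension of $K(h)$-local commutative $E$-algebras. Descent gives a symmetric monoidal, colimit-preserving functor $\mathcal V^{BG}\to\mathrm{Mod}_R(\mathcal V)$. Theorem B thus provides a crossed product map
$$H^{n+h+1}(G;\mathbb Z/p^r)\to\mathrm{Br}_n(\mathrm{Mod}_R(\mathcal V))$$
for every $n\le h+1$. The extension $E^{BG}\to E$, for $G$ a $p$-group, is the case treated above.
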